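\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tg}{\operatorname{tag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Negative Type and the Determination of Measures\\ by Balls in Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise when a probability measure on a space of functions is determined by the masses of the balls centred in its support. Let $(Y,d)$ be a complete separable metric space, let $1\le p<\infty$, and let $L_p(Y)$ be the space of $Y$-valued $L_p$ functions on $[0,1]$. We prove that such balls determine all measures on $L_p(Y)$ if and only if $d^p$ has negative type. When negative type fails we construct two mutually singular measures, with a common compact support, that agree on every ball centred in that support. Such pairs exist in $\ell_p$ and $L_p$ exactly when $p>2$, and in the Schatten class $S_p$ exactly when $p\neq2$. If the centres are unrestricted then, for every $Y$, arbitrarily small balls determine all measures on $L_p(Y)$.
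\end{abstract}

\section{Introduction}\label{sec:intro}

A probability measure $P$ on a metric space assigns to each point $x$ a \emph{distance profile}, the function $r\mapsto P(B(x,r))$. Profiles can be estimated from pairwise distances alone. They underlie several methods for comparing samples of functions and other complex objects, including the ball divergence \cite{Pan}, the metric distribution function \cite{Wang} and distance profile tests \cite{Dubey}. These methods take their centres from the data, so the quantities they estimate involve only balls centred in the supports of the distributions. It is therefore important to know when such balls determine a measure.

Without a geometric assumption they do not. Davies \cite{Davies} constructed a compact metric space with two distinct probability measures that agree on all balls. In linear spaces the known results are positive. Following work of Hoffmann-J{\o}rgensen \cite{HJ} and Dinger \cite{Dinger}, Preiss and Ti\v{s}er \cite{PT} proved that balls determine measures on every separable Banach space. Christensen \cite{Chr78} showed that small balls suffice in a Hilbert space; see also his survey \cite{Chr80}. These theorems allow centres anywhere in the space. They give no information about a subset with its own metric, which is the setting of the statistical methods above.

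For subsets there are two standard sufficient conditions. The first is a covering property of Besicovitch type, which is essentially a finite dimensional condition. The second is that some power of the metric has negative type, so that it is a squared Hilbert distance. Negative type is known to govern distance covariance \cite{Lyons}. Its role for balls is less clear, because a profile contains much more information than an average distance. The determination problem has recently been studied by van Delft \cite{vD1,vD2}. She points out in \cite{vD2} that, for a bounded set with a weighted $\ell_p$ metric and $p>2$, neither the Hilbertian argument nor the half-space argument is available. This leads to two questions. Can Davies' phenomenon occur inside $\ell_p$ or $L_p$ for $p>2$? More generally, is negative type necessary in function spaces, or only convenient? We know of no earlier answer to either.

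The aim of this paper is to settle both questions, for functions with values in an arbitrary complete separable metric space $(Y,d)$. The contributions are the following.

\begin{enumerate}
\item We prove that balls centred in the support determine all measures on $L_p(Y)$ if and only if $d^p$ has negative type. Sufficiency is a known kind of argument. Necessity is the main result.
\item We show that any single finite configuration violating negative type generates a compact counterexample.
\item We deduce sharp criteria for $\ell_p$-sums of Banach spaces, for Schatten classes and for manifold valued functions, and we obtain a counterexample among quantum states with the trace distance.
\item We show that the obstruction comes entirely from the restriction on the centres. For every $Y$, small balls with arbitrary centres determine measures on $L_p(Y)$.
\end{enumerate}

Section \ref{sec:prelim} introduces the spaces and recalls the link between negative type and characteristic kernels. Section \ref{sec:free} treats unrestricted centres. Section \ref{sec:support} states the characterisation and describes the construction. Section \ref{sec:examples} gives applications and Section \ref{sec:conclusion} lists some questions that remain. All proofs are in the Appendix.

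\section{Function Spaces, Balls and Negative Type}\label{sec:prelim}

Throughout, metric spaces are complete and separable, measures are Borel, Banach spaces are real, and $B(x,r)$ is a closed ball. We fix $1\le p<\infty$.

\subsection{Metric Space Valued Functions}

Let $(Y,d)$ be a metric space with a base point $o$. The space $L_p(Y)$ consists of the measurable maps $x\colon[0,1]\to Y$ with $\int_0^1d(x(t),o)^p\,dt<\infty$, identified when equal almost everywhere. Its metric is $D^{1/p}$, where
\[
D(x,y)=\int_0^1 d(x(t),y(t))^p\,dt .
\]
This space is again complete and separable.

Let $F\subset Y$ be finite and let $w=(w_j)_{j\ge1}$ be positive weights with sum one. We write $F_w$ for the product $F^{\mathbb N}$ with the metric $D^{1/p}$, where now
\[
D(x,y)=\sum_{j\geq1} w_j\,d(x_j,y_j)^p .
\]
It is a compact metric space. It embeds isometrically in $L_p(Y)$ as the set of $F$-valued functions that are constant on consecutive intervals of lengths $w_1,w_2,\dots$

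\subsection{Determination by Balls}

\begin{definition}
A metric space is \emph{ball-determined} if any two probability measures on it that agree on all balls are equal. It is \emph{hereditarily ball-determined} if every closed subset, with the induced metric, is ball-determined.
\end{definition}

Equivalently, a space is hereditarily ball-determined if $P=Q$ whenever $P$ and $Q$ agree on all balls centred in $\supp P\cup\supp Q$. Agreement on all balls centred at $x$ means that the distance from $x$ has the same law under $P$ and under $Q$.

\subsection{Negative Type and Characteristic Kernels}

A symmetric function $\rho$ that vanishes on the diagonal has \emph{negative type} if
\[
\sum_{i,j}c_ic_j\,\rho(x_i,x_j)\le0
\]
for all finite families of points $x_i$ and real numbers $c_i$ with $\sum_ic_i=0$. By Schoenberg's theorem \cite{Schoenberg}, this holds if and only if $\rho(x,y)=\|T(x)-T(y)\|^2$ for some map $T$ into a Hilbert space.

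We use the following result of Wynne and Duncan, which says that the Gaussian kernel composed with such a map is characteristic.

\begin{theorem}[{\cite[Theorem 4]{WD}}]\label{thm:WD}
Let $T$ be a continuous injective map from a Polish space into a real separable Hilbert space, and put $k(x,y)=\exp(-\frac12\|T(x)-T(y)\|^2)$. If $P$ and $Q$ are probability measures with
\[
\iint k(x,y)\,d(P-Q)(x)\,d(P-Q)(y)=0,
\]
then $P=Q$.
\end{theorem}

This gives the Hilbertian sufficient condition mentioned in the introduction. The condition is not new, compare \cite{Dubey,vD2}, but we include the short deduction.

\begin{proposition}\label{prop:sufficient}
If the $p$-th power of the metric of a space has negative type, then the space is hereditarily ball-determined.
\end{proposition}

\section{Balls with Arbitrary Centres}\label{sec:free}

We first consider the whole space $L_p(Y)$. Here no assumption on $Y$ is needed, and $Y$ may even be Davies' space.

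\begin{theorem}\label{thm:small}
Let $Y$ be any metric space and let $r_0>0$. Two probability measures on $L_p(Y)$ that agree on all balls of radius at most $r_0$ are equal.
\end{theorem}

In particular Christensen's small ball theorem holds in the Lebesgue--Bochner space $L_p([0,1];X)$ for every separable Banach space $X$. The point of Theorem \ref{thm:small} is that the target is arbitrary. For results on classical scalar valued spaces see \cite{HJ,Dinger,Chr80}.

The proof uses a centre that switches rapidly between $k$ given functions $x_1,\dots,x_k$. In the limit its ball becomes a half-space in the variables $D(x_1,\cdot),\dots,D(x_k,\cdot)$. A moment argument, of the kind used for local uniqueness of the Radon transform \cite{Strichartz}, then finishes the proof. These switching centres usually lie outside the supports, and the next section shows that they cannot be dispensed with.

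\section{Balls Centred in the Support}\label{sec:support}

\subsection{The Characterisation}

The following is the converse of Proposition \ref{prop:sufficient}.

\begin{theorem}\label{thm:counter}
Let $F$ be a finite metric space on which $d^p$ does not have negative type. Then there are weights $w$, a compact set $K\subset F_w$ and mutually singular probability measures $P$ and $Q$ such that $\supp P=\supp Q=K$ and
\[
P(B(x,r))=Q(B(x,r))\qquad\text{for all }x\in K\text{ and }r\ge0 .
\]
\end{theorem}

Negative type is a condition on finite subsets, so this gives a complete characterisation.

\begin{theorem}\label{thm:main}
For a metric space $(Y,d)$ the following are equivalent.
\begin{enumerate}
\item[(i)] The function $d^p$ has negative type.
\item[(ii)] The space $L_p(Y)$ is hereditarily ball-determined.
\item[(iii)] Every compact subset of $L_p(Y)$ is ball-determined.
\end{enumerate}
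\end{theorem}

The next three subsections set up the proof of Theorem \ref{thm:counter}. The idea is to keep an exact cancellation at every finite stage, in a model where the last block of coordinates is still random. Making that block deterministic destroys the cancellation, since a point is then closer to itself than to an independent copy of itself. We repair this with a small amount of signed mass. The repair needs prescribed changes to certain distances, and the failure of negative type is what makes those changes possible.

\subsection{An Indefinite Energy}

Fix $F$ as in Theorem \ref{thm:counter}. Put $\rho=d^p$ and $\rho_*=\max\rho$, and for $a,b\in\R^F$ define
\[
\calE(a,b)=\sum_{e,f\in F}a(e)\,b(f)\,\rho(e,f).
\]
If $a$ and $b$ are probability vectors, then $\calE(a,b)$ is the mean of $\rho$ between independent points with these laws. Let $\pi$ be the uniform probability vector and put $\calE_0=\calE(\pi,\pi)>0$.

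\begin{lemma}\label{lem:null}
There are $u,v\in\R^F$ and $\beta>0$ such that $\pi+su+tv$ is a probability vector for all $s,t\in[-1,1]$, and
\begin{align*}
\calE(\pi+su+tv,\;\pi+s'u+t'v)={}&\calE_0+(s+s')\calE(\pi,u)+(t+t')\calE(\pi,v)\\
&-\beta(st'+s't).
\end{align*}
\end{lemma}

This is the only place where the failure of negative type is used. The last term has no $ss'$ or $tt'$ part. We can therefore change the distance between two families of random points without changing the distances inside either family.

\subsection{A Signed Tree}\label{subsec:tree}

Let $R,q\ge1$ be integers. Let $\calA$ be an alphabet of $N=2q^2$ letters, divided into classes $1,\dots,2q$ of $q$ letters each. We define a finite set $\calZ$ whose elements $z$ carry a word $\tau(z)$ and a signed weight $\theta(z)$. There are two kinds of elements.
\begin{itemize}
\item Each word $\sigma\in\calA^R$ is an element, called a \emph{leaf}. Its word is $\sigma$ and its weight is $N^{-R}$.
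\item For each word $\tau\in\calA^k$ with $0\le k<R$, and each $\kappa\in\{1,2\}$, there is a \emph{group} $(\tau,\kappa)$. It consists of the elements $(\tau,\kappa,a)$ for $0\le a\le2q$, all with word $\tau$. Those with $a\ge1$ are called \emph{active} and have weight $-N^{-k}/(2N)$. The element with $a=0$ has weight $N^{-k}/(2q)$.
\end{itemize}
Each group has total weight zero, and its absolute weights sum to $N^{-k}/q$. Hence
\begin{equation}\label{eq:mass}
\sum_{z\in\calZ}\theta(z)=1,\qquad \sum_{z\in\calZ}|\theta(z)|=1+\frac{2R}{q}.
\end{equation}

For $1\le r\le R$, define $\tg_r(z)$ to be the prefix of $\tau(z)$ of length $r$ if $r\le|\tau(z)|$, and the name of the group of $z$ otherwise. Group names are regarded as different from words. Put
\[
S(z,z')=\#\{r:\ \tg_r(z)=\tg_r(z')\}.
\]
Thus $S(z,z')=R$ if $z$ and $z'$ are the same leaf or lie in the same group. Otherwise $S(z,z')$ is the length of the longest common prefix of their words.

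Write $z\to z'$ if $z'=(\tau,\kappa,a)$ is active and $\tau(z)$ begins with $\tau$ followed by a letter of class $a$. Call two active elements \emph{partners} if they have the same word and lie in different groups. The relations ``$z\to z'$'', ``$z'\to z$'' and ``partners'' are mutually exclusive, as one sees by comparing the lengths of the words. Put $G(z,z')=1$ if one of them holds, and $G(z,z')=0$ otherwise.

\begin{lemma}\label{lem:tree}
For every $z\in\calZ$ we have the identity of signed measures
\[
\sum_{z'\in\calZ}\theta(z')\,\delta_{S(z,z')+G(z,z')}=\delta_0 .
\]
\end{lemma}

The counting at one vertex of the tree is adapted from Davies' graph \cite{Davies}, in which about $q$ mutually adjacent vertices offset about $q^2$ others. We use groups of total weight zero and a tree of depth $R$ in order to realise this counting with the given metric on $F$.

The function $S$ will arise from shared coordinates. The function $G$ will arise from Lemma \ref{lem:null}, through the next statement.

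\begin{lemma}\label{lem:signs}
Let $I$ be a finite set and let $g_i\geq0$, $i\in I$, satisfy $16Rg_i^2\le1$. Then on some finite probability space there are mean zero random variables $s_{i,z}$ and $t_{i,z}$, for $(i,z)\in I\times\calZ$, with values in $[-1,1]$ and with
\[
\E\big[s_{i,z}\,t_{j,z'}+s_{j,z'}\,t_{i,z}\big]=\mathbf 1_{\{i=j\}}\;g_i\,G(z,z').
\]
\end{lemma}

The hypothesis does not involve $q$. This lets us make the excess mass in \eqref{eq:mass} as small as we like. The proof uses a Riesz product to build bounded functions with prescribed first order Walsh coefficients. This is a classical device, used for example in Blei's approach to Grothendieck's inequality \cite{Blei}.

\subsection{Balanced Systems}

Put $\lambda_n=2^{-n}$. A \emph{system of stage $n$} consists of the following data.
\begin{itemize}
\item Disjoint finite sets of coordinates $J_1,\dots,J_{n-1}$. Each coordinate $c$ has a weight $w_c>0$, and the weights in $J_l$ sum to $\lambda_l$.
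\item A finite set $I$ of \emph{cells}. Each cell $i$ has a mass $m(i)\in\R$ and a position $\xi(i)\in F^{J_1\cup\dots\cup J_{n-1}}$.
\item A finite probability space $\Omega$ and, for each cell $i$ and each $\omega\in\Omega$, a probability vector $\pi_i(\omega)$ on $F$.
\end{itemize}
For cells $i,j$, including the case $i=j$, define
\[
A(i,j)=\sum_{c\in J_1\cup\dots\cup J_{n-1}}w_c\,\rho\big(\xi(i)_c,\xi(j)_c\big)+\lambda_n\,\E\,\calE(\pi_i,\pi_j).
\]
The system is \emph{balanced} if
\[
\sum_{j\in I}m(j)\,\delta_{A(i,j)}=0\qquad\text{for every }i\in I .
\]

\begin{proposition}\label{prop:step}
Let $R\ge64\rho_*^2/\beta^2$ and $q\ge1$ be integers. Every balanced system of stage $n$ gives rise to a balanced system of stage $n+1$, with the same $J_1,\dots,J_{n-1}$ and with cells $I\times\calZ$, such that:
\begin{enumerate}
\item[(a)] the cell $(i,z)$ has mass $m(i)\theta(z)$, and its position extends $\xi(i)$;
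\item[(b)] if $i\ne j$, then
\[
\sum_{c\in J_n}w_c\,\rho\big(\xi(i,z)_c,\xi(j,z')_c\big)=\lambda_n\,\E\,\calE(\pi_i,\pi_j)\qquad\text{for all }z,z'\in\calZ.
\]
\end{enumerate}
\end{proposition}

Theorem \ref{thm:counter} follows by iterating this step, starting from two identical cells of opposite mass.

\section{Consequences for Classical Spaces}\label{sec:examples}

For a nonzero Banach space $X$, the function $\|x-y\|^p$ has negative type if and only if $p\le2$ and $X$ is linearly isometric to a subspace of an $L_p$ space \cite{BDK}. Theorem \ref{thm:counter} therefore has the following consequence.

\begin{corollary}\label{cor:banach}
Let $X\neq\{0\}$ be a separable Banach space. Each of the spaces $\ell_p(X)$ and $L_p([0,1];X)$ is hereditarily ball-determined if and only if $p\le2$ and $X$ is linearly isometric to a subspace of an $L_p$ space. In particular $\ell_p$ and $L_p[0,1]$ are hereditarily ball-determined if and only if $p\le2$.
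\end{corollary}

Taking $p=2$ and a two dimensional $X$ that is nearly, but not exactly, Euclidean gives counterexamples for norms arbitrarily close to a Hilbert norm. Taking $F=\{0,\frac12,1\}\subset\R$ and $p>2$ gives, for suitable weights, a counterexample inside the cube $[0,1]^{\mathbb N}$ with a weighted $\ell_p$ metric.

For operators the range $p<2$ fails as well.

\begin{corollary}\label{cor:schatten}
The Schatten class $S_p$ over $\ell_2$ is hereditarily ball-determined if and only if $p=2$. The set of density operators on $\ell_2$ with the trace distance is not hereditarily ball-determined.
\end{corollary}

For curves on a manifold, only flat targets give a positive answer.

\begin{corollary}\label{cor:manifold}
Let $M$ be a complete connected Riemannian manifold. Then $L_2(M)$ is hereditarily ball-determined if and only if $M$ is isometric to a Euclidean space.
\end{corollary}

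In each negative case Theorem \ref{thm:counter} provides mutually singular $P$ and $Q$ whose distance profiles coincide at every point of their common support. Any population discrepancy that compares the two profiles at such points, for example the ball divergence of \cite{Pan}, is then zero. Moreover, the distance between two independent observations has the same law whether both come from $P$, both come from $Q$, or one comes from each.

\section{Conclusion}\label{sec:conclusion}

On $L_p(Y)$ the determination problem has a complete answer. With arbitrary centres, small balls always suffice. With centres in the support, balls suffice exactly when $d^p$ has negative type, which is the case where the kernel $e^{-D/2}$ already separates all measures. In these spaces, therefore, the full distance profiles identify all distributions only when that single kernel does.

Our construction uses infinitely many independent copies of a configuration that violates negative type. It does not classify arbitrary Banach spaces. For example, we do not decide whether the $\ell_2$-sum of a Hilbert space and one finite dimensional normed space is always hereditarily ball-determined. We also leave open whether joint laws of distances to two points of the support determine measures on $L_p$ when $p>2$.

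\appendix
\section{Appendix}

\subsection{Proof for Section \ref{sec:prelim}}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:sufficient}}]
Let $D$ denote the $p$-th power of the metric. By Schoenberg's theorem $D(x,y)=\|T(x)-T(y)\|^2$ for a map $T$ into a Hilbert space. This map is continuous and injective, and its range is separable. So Theorem \ref{thm:WD} applies to $k=e^{-D/2}$.

Suppose that $P$ and $Q$ agree on all balls centred in $\supp P\cup\supp Q$. For $x$ in this set, $D(x,\cdot)$ has the same law under both measures, and hence $\int k(x,y)\,d(P-Q)(y)=0$. Integrating in $x$ against $P-Q$ and applying Theorem \ref{thm:WD} gives $P=Q$.
\end{proof}

\subsection{Proof for Section \ref{sec:free}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:small}}]
Let $\mu$ be the difference of the two measures and put $\varepsilon=r_0^p$. Call $\varphi$ a test function if it is smooth and has compact support in $(-\infty,\varepsilon)$. By hypothesis,
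\begin{equation}\label{eq:test}
\int\varphi(D(x,y))\,d\mu(y)=0
\end{equation}
for every $x\in L_p(Y)$ and every test function $\varphi$.

Fix $x_1,\dots,x_k\in L_p(Y)$ and write $D_i=D(x_i,\cdot)$. Given $a_i\ge0$ with sum one, partition $[0,1)$ into intervals $U_i$ of lengths $a_i$. Define $x^{(n)}(t)=x_i(t)$ when the fractional part $\{nt\}$ lies in $U_i$. The functions $t\mapsto\mathbf 1_{U_i}(\{nt\})$ converge weak$^*$ in $L_\infty$ to the constant $a_i$, and $d(x_i(\cdot),y(\cdot))^p$ is integrable. Therefore
\[
D(x^{(n)},y)\longrightarrow\sum_ia_iD_i(y)\qquad\text{for every }y .
\]
By bounded convergence, \eqref{eq:test} holds with $\sum_ia_iD_i$ in place of $D(x,\cdot)$.

If $\varphi$ is a test function and $C\ge1$, then $t\mapsto\varphi(Ct)$ is also a test function. Taking $C=1+b_2+\dots+b_k$, we obtain
\[
\int\varphi\big(D_1+b_2D_2+\dots+b_kD_k\big)\,d\mu=0\qquad\text{for all }b_2,\dots,b_k\ge0 .
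\]
The integrand vanishes outside $V=\{D_1<\varepsilon\}$. On $V$ each $D_i$ is bounded, by the triangle inequality. We may therefore take one-sided derivatives in $b$ at $b=0$ under the integral sign. For every multi-index $\gamma=(\gamma_2,\dots,\gamma_k)$ this gives
\[
\int_V\varphi^{(|\gamma|)}(D_1)\,D_2^{\gamma_2}\cdots D_k^{\gamma_k}\,d\mu=0 .
\]

Every test function $\psi$ agrees on $[0,\infty)$ with $\varphi^{(|\gamma|)}$ for some test function $\varphi$. To see this, integrate $\psi$ repeatedly from the right and then cut off on the negative axis. Letting $\psi$ converge boundedly to $1$ on $[0,\varepsilon)$, we find
\[
\int_VD_2^{\gamma_2}\cdots D_k^{\gamma_k}\,d\mu=0 .
\]
The image of $\mu|_V$ under $(D_2,\dots,D_k)$ thus has compact support and vanishing moments, so it is zero.

Now let $x_2,x_3,\dots$ run through a dense sequence and let $k$ be arbitrary. The functions $D_i$ generate the Borel $\sigma$-algebra, so $\mu|_V=0$. The centre $x_1$ was arbitrary, and countably many such sets $V$ cover $L_p(Y)$. Hence $\mu=0$.
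\end{proof}

\subsection{Proofs for Section \ref{sec:support}}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:null}}]
Since $\rho$ does not have negative type, there is a vector $a$ with zero sum and $\calE(a,a)>0$. For distinct $e,f\in F$, the vector $b=\delta_e-\delta_f$ has zero sum and $\calE(b,b)=-2\rho(e,f)<0$. So $\calE$ has signature $(1,1)$ on the plane spanned by $a$ and $b$.

This plane therefore has a basis $u,v$ with $\calE(u,u)=\calE(v,v)=0$ and $\calE(u,v)\ne0$. After changing a sign and rescaling, we may assume that $\calE(u,v)=-\beta<0$ and that all entries of $u$ and $v$ are at most $1/(2|F|)$ in absolute value. Then $\pi+su+tv$ has non-negative entries with sum one. The formula follows by bilinearity.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:tree}}]
Fix $z$ and let $j=|\tau(z)|$. We first compute the law of $S(z,\cdot)$ alone. This function is constant on each group, so the groups contribute nothing. On leaves it takes values in $\{0,\dots,j\}$. For $0\le k\le j$, the leaves with $S(z,\cdot)\ge k$ have total weight $N^{-k}$. Therefore
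\begin{equation}\label{eq:S}
\sum_{z'}\theta(z')\,\delta_{S(z,z')}=\delta_0+\sum_{k=1}^jN^{-k}(\delta_k-\delta_{k-1}).
\end{equation}
Replacing $S$ by $S+G$ adds to this the measure
\begin{equation}\label{eq:G}
\sum_{z':\,G(z,z')=1}\theta(z')\,\big(\delta_{S(z,z')+1}-\delta_{S(z,z')}\big).
\end{equation}

Consider first the elements $z'$ with $z\to z'$. For each $k\in\{1,\dots,j\}$ there are exactly two of them, one for each value of $\kappa$. Their word is the prefix of $\tau(z)$ of length $k-1$, and their index $a$ is the class of the $k$-th letter of $\tau(z)$. Each has weight $-N^{-k}/2$ and satisfies $S(z,z')=k-1$. Their contribution to \eqref{eq:G} cancels the sum over $k$ in \eqref{eq:S}. If $z$ is not active, then \eqref{eq:G} has no other terms and we are done.

Suppose that $z=(\tau,\kappa,a)$ is active. The elements $z'$ with $z'\to z$ are those whose word begins with $\tau$ followed by a letter of class $a$. They form a union of leaves and whole groups, of total weight
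\[
q\,N^{-j-1}=\frac{N^{-j}}{2q},
\]
and they all satisfy $S(z,z')=j$. The $2q$ partners of $z$ also satisfy $S(z,z')=j$, and their total weight is
\[
-2q\,\frac{N^{-j}}{2N}=-\frac{N^{-j}}{2q}.
\]
These two contributions to \eqref{eq:G} cancel each other, which completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:signs}}]
Take independent uniform signs $\epsilon_{i,\tau,a}$ and $\epsilon'_{i,\tau,\kappa}$, indexed by $i\in I$, words $\tau$ of length less than $R$, $a\in\{1,\dots,2q\}$ and $\kappa\in\{1,2\}$. Put
\[
t_{i,z}=\tfrac12\big(\epsilon_{i,\tau,a}+\epsilon'_{i,\tau,\kappa}\big)\qquad\text{if }z=(\tau,\kappa,a)\text{ is active},
\]
and $t_{i,z}=0$ otherwise.

To define $s_{i,z}$, assign a coefficient $b_\epsilon$ to each sign $\epsilon$ as follows.
\begin{itemize}
\item The sign $\epsilon_{i,\tau,a}$ gets $2g_i$ if $\tau(z)$ begins with $\tau$ followed by a letter of class $a$.
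\item If $z=(\tau,\kappa,a)$ is active, the sign $\epsilon'_{i,\tau,3-\kappa}$ gets $g_i$.
\item Every other sign gets $0$.
\end{itemize}
The first rule applies $|\tau(z)|$ times. The second applies at most once, and only when $|\tau(z)|<R$. Hence $\sum_\epsilon b_\epsilon^2\le4Rg_i^2\le\frac14$. Set
\[
s_{i,z}=\frac12\operatorname{Im}\prod_\epsilon\big(1+2\sqrt{-1}\,b_\epsilon\,\epsilon\big).
\]
Then
\[
|s_{i,z}|\le\frac12\prod_\epsilon(1+4b_\epsilon^2)^{1/2}\le\frac12e^{1/2}<1 .
\]
Expanding the product shows that $\E s_{i,z}=0$ and that $\E[s_{i,z}\,\epsilon]=b_\epsilon$ for every sign $\epsilon$.

It follows that $\E[s_{i,z}t_{j,z'}]=0$ when $i\ne j$. When $i=j$ this expectation equals $g_i$ if $z\to z'$, equals $g_i/2$ if $z$ and $z'$ are partners, and is zero otherwise. Adding the same expression with the two indices exchanged gives the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:step}}]
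Define the masses of the new cells by (a). For $i\in I$ put
\[
h_i=\frac{\lambda_n}{R}\,\E\,\calE(\pi_i,\pi_i),\qquad g_i=\frac{h_i}{\beta\lambda_{n+1}} .
\]
Then $0\le g_i\le2\rho_*/(\beta R)$, so that $16Rg_i^2\le64\rho_*^2/(\beta^2R)\le1$.

\emph{The new coordinates.} Let $\Omega'$ be a finite probability space carrying independent $F$-valued random variables $W_{\omega,r,i,\alpha}$. They are indexed by $\omega\in\Omega$, $r\in\{1,\dots,R\}$, $i\in I$ and all tags $\alpha$, and $W_{\omega,r,i,\alpha}$ has law $\pi_i(\omega)$. Discard any points of probability zero from $\Omega$ and $\Omega'$. Put
\[
J_n=\Omega\times\{1,\dots,R\}\times\Omega',\qquad w_{(\omega,r,\omega')}=\frac{\lambda_n}{R}\,\Pr(\omega)\Pr(\omega').
\]
These weights sum to $\lambda_n$. The position of the cell $(i,z)$ agrees with $\xi(i)$ on the old coordinates, and on $J_n$ it is given by
\[
\xi(i,z)_{(\omega,r,\omega')}=W_{\omega,r,i,\tg_r(z)}(\omega').
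\]

Consider two cells $(i,z)$ and $(j,z')$, and fix $\omega$ and $r$. If $i=j$ and $\tg_r(z)=\tg_r(z')$, then the two cells use the same random variable, and the corresponding coordinates contribute zero. Otherwise they use independent variables, and the mean of $\rho$ over $\omega'$ is $\calE(\pi_i(\omega),\pi_j(\omega))$. Averaging over $\omega$ and summing over $r$ gives
\begin{equation}\label{eq:real}
\sum_{c\in J_n}w_c\,\rho\big(\xi(i,z)_c,\xi(j,z')_c\big)=\lambda_n\,\E\,\calE(\pi_i,\pi_j)-\mathbf 1_{\{i=j\}}\,h_i\,S(z,z').
\end{equation}
In particular (b) holds.

\emph{The new random part.} Apply Lemma \ref{lem:signs} with the numbers $g_i$. Use its probability space for the new system, and put
\[
\pi_{i,z}=\pi+s_{i,z}\,u+t_{i,z}\,v .
\]
These are probability vectors by Lemma \ref{lem:null}. The linear terms in that lemma have mean zero, so
\begin{equation}\label{eq:random}
\lambda_{n+1}\,\E\,\calE(\pi_{i,z},\pi_{j,z'})=\lambda_{n+1}\calE_0-\mathbf 1_{\{i=j\}}\,h_i\,G(z,z').
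\end{equation}

\emph{Balance.} Let $A'$ denote the function $A$ of the new system. By \eqref{eq:real} and \eqref{eq:random},
\[
A'\big((i,z),(j,z')\big)=A(i,j)+\lambda_{n+1}\calE_0-\mathbf 1_{\{i=j\}}\,h_i\,\big(S(z,z')+G(z,z')\big).
\]
Fix $(i,z)$. For every $j\in I$ we have
\[
\sum_{z'\in\calZ}\theta(z')\,\delta_{A'((i,z),(j,z'))}=\delta_{A(i,j)+\lambda_{n+1}\calE_0}.
\]
For $j\ne i$ this follows from \eqref{eq:mass}, and for $j=i$ it follows from Lemma \ref{lem:tree}. Multiply by $m(j)$ and sum over $j$. The right hand side becomes a translate of $\sum_jm(j)\delta_{A(i,j)}$, which is zero. So the new system is balanced.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:counter}}]
The system of stage $1$ has two cells, $+$ and $-$, with masses $1$ and $-1$. It has no coordinates, its probability space is a single point, and $\pi_+=\pi_-=\pi$. Its function $A$ is constant, so it is balanced.

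Fix an integer $R\ge64\rho_*^2/\beta^2$. Pass from stage $n$ to stage $n+1$ by Proposition \ref{prop:step} with $q=2^{n+1}R$. Write $I_n$ for the set of cells at stage $n$, and $A_n$ for its function $A$. By \eqref{eq:mass},
\begin{equation}\label{eq:TV}
\sum_{i\in I_n}|m(i)|\le2\prod_{l\ge1}(1+2^{-l})\le2e\qquad\text{for all }n.
\end{equation}
The coordinates in $\bigcup_nJ_n$ have total weight one. Enumerating them defines the space $F_w$.

\emph{The limit measure.} On $F^{J_1\cup\dots\cup J_n}$ define
\[
\mu_n=\sum_{i\in I_{n+1}}m(i)\,\delta_{\xi(i)} .
\]
By Proposition \ref{prop:step}(a) and \eqref{eq:mass}, the measure $\mu_n$ is the marginal of $\mu_{n+1}$. By \eqref{eq:TV}, the $\mu_n$ therefore define a bounded linear functional on the functions of finitely many coordinates. Such functions are dense in $C(F_w)$. Hence there is a signed measure $\mu$ on $F_w$ with marginals $\mu_n$ and total variation at most $2e$.

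This measure is not zero. By Proposition \ref{prop:step}(b), the value of the sum over $J_1$ between the positions of $(+,z)$ and $(-,z')$ is $\lambda_1\calE_0>0$. These positions are thus always distinct. So the set of positions of the cells $(+,z)$ has $\mu_1$-measure $\sum_z\theta(z)=1$.

Put $K=\supp|\mu|$. Suppose that a point of $F^{J_1\cup\dots\cup J_n}$ is not the position of any cell in $I_{n+1}$. Then no later position extends it, so $\mu$ vanishes on every cylinder contained in the open cylinder over that point. This open cylinder is therefore disjoint from $K$. Consequently, for each $x\in K$ and each $n$, the restriction of $x$ to $J_1\cup\dots\cup J_n$ is the position of some cell $i_n\in I_{n+1}$.

\emph{Agreement on balls.} Fix $x\in K$ and a function $\varphi\colon\R\to\R$ with Lipschitz constant $L$. Let $D_n$ be the part of the sum defining $D$ that comes from $J_1\cup\dots\cup J_n$. Then
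\[
|D-D_n|\le2^{-n}\rho_*,\qquad \big|A_{n+1}(i,j)-D_n(\xi(i),\xi(j))\big|\le2^{-n}\rho_* ,
\]
and
\[
\int\varphi(D_n(x,y))\,d\mu(y)=\sum_{j\in I_{n+1}}m(j)\,\varphi\big(D_n(\xi(i_n),\xi(j))\big).
\]
Since the system of stage $n+1$ is balanced, we also have $\sum_jm(j)\,\varphi(A_{n+1}(i_n,j))=0$. Together with \eqref{eq:TV}, these facts give
\[
\Big|\int\varphi(D(x,y))\,d\mu(y)\Big|\le4eL\rho_*\,2^{-n}.
\]
Letting $n\to\infty$ shows that the image of $\mu$ under $D(x,\cdot)$ is zero. So $\mu$ vanishes on every ball centred at $x$.

Taking a ball that contains all of $F_w$, we see that the positive and negative parts $\mu^+$ and $\mu^-$ have the same mass. This mass is nonzero because $\mu\neq0$. Let $P$ and $Q$ be $\mu^+$ and $\mu^-$ divided by it. They are mutually singular, are carried by $K$, and agree on all balls centred in $K$. Any such ball of positive radius has positive $(P+Q)$-measure, and hence positive measure under both $P$ and $Q$. Therefore $\supp P=\supp Q=K$.
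\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
If $d^p$ has negative type, then so does $D$, by integrating the defining inequality over $t$. So (i) implies (ii) by Proposition \ref{prop:sufficient}. Clearly (ii) implies (iii).

If (i) fails, then it fails on a finite set $F\subset Y$. Theorem \ref{thm:counter} and the isometric embedding $F_w\subset L_p(Y)$ then give a compact subset that is not ball-determined. So (iii) implies (i).
\end{proof}

\subsection{Proofs for Section \ref{sec:examples}}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:banach}}]
By the result of \cite{BDK} quoted in Section \ref{sec:examples}, the stated condition is equivalent to the negative type of $\|x-y\|^p$ on $X$. For $L_p([0,1];X)$ the corollary is then Theorem \ref{thm:main}.

For $\ell_p(X)$, negative type passes to sums, so sufficiency follows from Proposition \ref{prop:sufficient}. For necessity, let $F\subset X$ be a finite set on which negative type fails. The map $y\mapsto(w_j^{1/p}y_j)_{j\ge1}$ embeds $F_w$ isometrically in $\ell_p(X)$, and Theorem \ref{thm:counter} applies.
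\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:schatten}}]
The space $S_2$ is a Hilbert space, so Proposition \ref{prop:sufficient} applies to it. Let $p\ne2$, and let $X$ be the space of real symmetric $2\times2$ matrices with the $S_p$ norm. Block diagonal operators give an isometric copy of $\ell_p(X)$ in $S_p$. By Corollary \ref{cor:banach}, it suffices to show that there is no linear isometry $T$ from $X$ into an $L_p$ space.

Suppose that there is one. Since $X$ is finite dimensional, we can write $(TA)(t)=\ell_t(A)$ with linear functionals $\ell_t$ on $X$. Let $\Pi_\phi$ be the orthogonal projection onto $(\cos\phi,\sin\phi)$, and put $f=T\Pi_\phi$ and $g=T\Pi_{\phi+\pi/2}$. Then
\[
\|f+g\|^p+\|f-g\|^p=4=2\|f\|^p+2\|g\|^p .
\]
For $p\ne2$ this equality forces $fg=0$ almost everywhere \cite{Lamperti}. Hence, for almost every $t$,
\[
\ell_t(\Pi_\phi)\,\ell_t(\Pi_{\phi+\pi/2})=0\qquad\text{for all rational }\phi .
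\]
The two factors are trigonometric polynomials in $\phi$ and are translates of each other. So both vanish identically. The projections $\Pi_\phi$ span $X$, and therefore $T=0$. This is a contradiction.

For the second statement take $p=1$. By the above and \cite{BDK}, there is a finite set in $X$ on which the distance does not have negative type. For small $\varepsilon>0$, the map
\[
A\mapsto\tfrac14I_4+\varepsilon\,\operatorname{diag}(A,-A)
\]
sends this set to a set $F$ of $4\times4$ density matrices and multiplies all distances by $2\varepsilon$. The map $y\mapsto\bigoplus_jw_jy_j$ then embeds $F_w$ isometrically in the density operators on $\ell_2$. Theorem \ref{thm:counter} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:manifold}}]
By Theorem \ref{thm:main} and Schoenberg's theorem, $L_2(M)$ is hereditarily ball-determined if and only if the metric space $M$ embeds isometrically in a Hilbert space. This holds only for Euclidean spaces, as is known \cite{FLH}. Indeed, such an embedding sends each complete geodesic onto a straight line. By the Hopf--Rinow theorem the image then contains the line through any two of its points, so it is an affine subspace. It is finite dimensional because $M$ is locally compact.
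\end{proof}

\end{document}
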